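\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathcal Z}
\newcommand{\I}{\mathcal I}
\newcommand{\affine}{\mathbf A}
\newcommand{\variety}{\Z^{m,n}_{r,k}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Determinantal Varieties via Matrix Products]{Determinantal
Varieties Modulo $t^k$ via Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in any characteristic, of the theorem of
Ko\v{s}ir and Sethuraman on the variety of $m\times n$ matrices
($m\le n$) over $F[t]/(t^k)$ whose $r\times r$ minors vanish. The
variety is irreducible for $r=m$. For $r<m$ we obtain not just their
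lower bound but Docampo's exact number $k+1-\lceil k/r\rceil$ of
components, with all their dimensions. The point is that each component
is cut out by a single rank condition, and is also the image of an
affine space under matrix multiplication. For $r=m=n$ we deduce that
the defining ideal is a prime complete intersection of degree $m^k$.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $F$ and integers $1\le r\le m\le n$
and $k\ge1$, and put $R=F[t]/(t^k)$. An $m\times n$ matrix
$A=A^{(0)}+A^{(1)}t+\dots+A^{(k-1)}t^{k-1}$ over $R$ is a point of
$\affine^{mnk}$, whose coordinates $x^{(l)}_{i,j}$ are the entries of
the $A^{(l)}$. The coefficients of the powers of $t$ in the $r\times r$
minors generate an ideal $\I^{m,n}_{r,k}$ of $F[x^{(l)}_{i,j}]$. Its
zero set $\variety$ is the variety of $(k-1)$-jets of the classical
determinantal variety.

Ko\v{s}ir and Sethuraman \cite{KS} proved that $\variety$ is irreducible
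for $r=m$, and that it has at least $\lfloor k/2\rfloor+1$ components
for $2\le r<m$. They showed that this bound is attained if $r=2$ or
$k=2$, and found the components and their dimensions in these cases.
For $r=m=n$ they proved that the ideal is a prime complete intersection
of degree $m^k$. Their proof combines an induction on the parameters,
auxiliary equations that separate the components, a Groebner basis, and
a simplicial complex.

Yuen \cite{Y} later treated the case $r=2$, $3\le m<n$ by comparing
dimensions. The closest work to ours is that of Docampo \cite{D}, who
brought the Smith normal form to the problem and showed, over
$\mathbf C$, that for $r<m$ there are exactly $k+1-\lceil k/r\rceil$
components. He decomposes the space of arcs of matrices into orbits and
determines their closure order, by breaking an order on partitions with
possibly infinite parts into elementary moves and realizing the moves as
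degenerations \cite[Theorems 2.1 and 4.7]{D}. He then finds the extremal
orbits in the relevant contact locus, and computes the codimensions of
orbits separately.

We prove all the statements about $\variety$ just listed without
determining an orbit closure or constructing a degeneration. Regard $A$
modulo $t^d$ as a linear map \emph{over $F$}, and let $C_d$ be the closed
set on which this map has rank at most $rd-k$. One inequality shows that
the $C_d$ cover $\variety$, and its equality case shows that for $r<m$
none of them contains another. One factorization shows that each $C_d$
is the image of an affine space, and so is irreducible. For instance, a
square matrix over $R$ has determinant zero exactly when it is a product
of $k$ matrices with singular constant terms. The dimensions are then
read off by row reduction. The number and the dimensions of the
components are not new; what we offer is this argument, with the
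set-theoretic equations and parametrizations that it provides.

The ingredients have precedents. The relation (\ref{rho}) between ranks
and Smith exponents is classical in systems theory (see \cite{VDV}), and
the same sum occurs in the work of Bath and Musta\c{t}\u{a} on arcs
\cite[\S3]{BM}. The factorization is an elementary matrix analogue of
convolution in the affine Grassmannian (compare \cite{PR}), and the
device that produces the factors is McNaughton's wrap-around rule from
scheduling theory \cite{Mc}. A dominant parametrization of the principal
component $C_k$ by products of two matrices is used by Xu and Zuo
\cite{XZ}, who compute its Hilbert series. Row reduction is used much as
in \cite[\S2]{KS}, and the passage from irreducibility to primeness is
the standard one for complete intersections, applied to jet schemes in
\cite[\S1]{Mu}. No result of these papers is assumed below.

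We close with some notation. The Smith normal form over $F[t]$, reduced
modulo $t^k$, writes any $A$ as
$$
A=P\Delta Q,\qquad \Delta=\diag(t^{a_1},\dots,t^{a_m}),\qquad
0\le a_1\le\dots\le a_m\le k,
$$
where $P$ and $Q$ are invertible over $R$ and $\Delta$ is padded with
$n-m$ zero columns. We call the $a_i$ the \emph{exponents} of $A$. The
$r\times r$ minors of $A$ generate the same ideal of $R$ as those of
$\Delta$, so
\begin{equation}\label{member}
A\in\variety\quad\Longleftrightarrow\quad a_1+\dots+a_r\ge k.
\end{equation}
All codimensions are taken in $\affine^{mnk}$.

\section{The Basic Factorization}

For $0\le d\le k$, let $\rho_d(A)$ be the rank over $F$ of the map
$(R/t^dR)^n\to(R/t^dR)^m$ induced by $A$. This rank is the same for $A$
as for $\Delta$, so
\begin{equation}\label{rho}
\rho_d(A)=\sum_{i=1}^m\max(d-a_i,0).
\end{equation}
The matrix of the map is the block Toeplitz matrix
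$(A^{(i-j)})_{0\le i,j<d}$, where $A^{(l)}=0$ for $l<0$. Hence the sets
$$
V(d,\ell)=\{A:\rho_d(A)\le\ell\}\qquad(1\le d\le k,\ \ell\ge0)
$$
are closed. For $\lceil k/r\rceil\le d\le k$ we put $C_d=V(d,rd-k)$.

\begin{Lemma}\label{cover}
The variety $\variety$ is the union of the sets $C_d$,
$\lceil k/r\rceil\le d\le k$.
\end{Lemma}

\begin{proof}
Keeping only the first $r$ terms of (\ref{rho}) gives
\begin{equation}\label{ineq}
\rho_d(A)\ \ge\ \sum_{i=1}^r(d-a_i)\ =\ rd-(a_1+\dots+a_r),
\end{equation}
with equality for $d=a_r$. If $A\in C_d$, then (\ref{ineq}) yields
$a_1+\dots+a_r\ge k$. Conversely, if $a_1+\dots+a_r\ge k$, then $d=a_r$
satisfies $k/r\le d\le k$ and $\rho_d(A)\le rd-k$. Now apply
(\ref{member}).
\end{proof}

The next result is the heart of the proof.

\begin{Theorem}\label{factor}
For $j=1,\dots,d$, let $b_j$ be the number of integers in
$\{1,\dots,\ell\}$ congruent to $j$ modulo $d$. Then $V(d,\ell)$ is the
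set of all products
$$
M_1M_2\cdots M_dB,\qquad \rank M_j^{(0)}\le b_j,
$$
of $m\times m$ matrices $M_j$ and an $m\times n$ matrix $B$ over $R$. In
particular, $V(d,\ell)$ is irreducible.
\end{Theorem}

\begin{proof}
Let $M$ be $m\times m$, let $N$ be $m\times n$, and let $0\le j<k$.
Choose an $F$-subspace $U\subset R^m$ of dimension $\rho_j(N)$ with
$NR^n\subset U+t^jR^m$. Then
$$
MNR^n\subset MU+t^jM^{(0)}F^m+t^{j+1}R^m,
$$
so $\rho_{j+1}(MN)\le\rho_j(N)+\rank M^{(0)}$. Applying this $d$ times,
starting from $\rho_0(B)=0$, we get
$\rho_d(M_1\cdots M_dB)\le b_1+\dots+b_d=\ell$.

Conversely, let $A=P\Delta Q\in V(d,\ell)$, and put $c_i=\max(d-a_i,0)$.
Since $\sum c_i\le\ell$, there are disjoint sets
$J_1,\dots,J_m\subset\{1,\dots,\ell\}$ such that $J_i$ consists of $c_i$
consecutive integers. Let $D_j$ be the $m\times m$ diagonal matrix whose
$i$-th entry is $1$ if $J_i$ meets the class of $j$ modulo $d$, and is
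$t$ otherwise. The $J_i$ are disjoint, so $\rank D_j^{(0)}\le b_j$. As
$c_i\le d$, the set $J_i$ meets exactly $c_i$ classes. The $i$-th entry
of $D_1\cdots D_d$ is therefore $t^{d-c_i}$, which divides $t^{a_i}$.
Thus $\Delta=D_1\cdots D_d\Delta'$ for some $\Delta'$, and
$A=PD_1\cdots D_d\,\Delta'Q$. Take $M_1=PD_1$, $M_j=D_j$ for $j>1$, and
$B=\Delta'Q$.

Finally, the matrices $M$ with $\rank M^{(0)}\le b$ are those of the form
$GH+tK$, with $G$ and $H$ of sizes $m\times b$ and $b\times m$ over $F$
and $K$ arbitrary. So $V(d,\ell)$ is the image of an affine space under a
polynomial map.
\end{proof}

Irreducibility lets us compute the dimension on whichever open subset is
most convenient.

\begin{Proposition}\label{codim}
Let $\ell=qd+e$ with $0\le q<m$ and $0\le e<d$. Then $V(d,\ell)$ has
codimension
\begin{equation}\label{codimformula}
(d-e)(m-q)(n-q)+e(m-q-1)(n-q-1).
\end{equation}
\end{Proposition}

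\begin{proof}
By (\ref{rho}), the matrix
\begin{equation}\label{witness}
W=\diag(\underbrace{1,\dots,1}_{q},\,t^{d-e},\,
\underbrace{t^d,\dots,t^d}_{m-q-1})
\end{equation}
has $\rho_d(W)=\ell$, so we may work in a neighborhood of $W$. There the
leading $q\times q$ block $A_{11}$ of $A$ is invertible. We take as
coordinates the coefficients of the blocks $A_{11}$, $A_{12}$, $A_{21}$
and of the Schur complement $S=A_{22}-A_{21}A_{11}^{-1}A_{12}$. Row and
column operations turn $A$ into $\diag(I_q,S)$, so the condition
$\rho_d(A)\le\ell$ becomes $\rho_d(S)\le e$.

By (\ref{rho}), this forces $S=t^{d-e}S'$, which is the vanishing of
$(d-e)(m-q)(n-q)$ coordinates. If $e=0$ there is no further condition.
If $e>0$, the remaining coefficients of $S$ form the matrix $S'$ over
$F[t]/(t^{k-d+e})$, and the remaining condition is $\rho_e(S')\le e$.
Near $W$ the leading entry of $S'$ is a unit. Change coordinates in the
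same way, using the Schur complement $S''$ of this entry. The condition
becomes $\rho_e(S'')=0$, that is, $S''\equiv0$ modulo $t^e$. This is the
vanishing of $e(m-q-1)(n-q-1)$ more coordinates.
\end{proof}

\section{Maximal Minors}

For $r=m$, one of the sets $C_d$ contains all the others.

\begin{Theorem}\label{maximal}
The variety $\Z^{m,n}_{m,k}$ equals $C_k$. It is irreducible and has
codimension $k(n-m+1)$.
\end{Theorem}

\begin{proof}
If $A\in C_d$, then (\ref{rho}) gives
$\rho_k(A)\le\rho_d(A)+m(k-d)\le mk-k$, so $A\in C_k$. Now apply Lemma
\ref{cover}, Theorem \ref{factor}, and Proposition \ref{codim} with
$(d,q,e)=(k,m-1,0)$.
\end{proof}

\subsection{The Square Case}
Here we use Macaulay's unmixedness theorem, in the following form (see
\cite[\S2.1]{BH}): if $k$ forms of positive degree in a polynomial ring
over $F$ generate an ideal of codimension $k$, then they are a regular
sequence, and the quotient is Cohen--Macaulay and has no embedded primes.

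\begin{Theorem}\label{square}
The ideal $\I^{m,m}_{m,k}$ is prime. The ring
$T=F[x^{(l)}_{i,j}]/\I^{m,m}_{m,k}$ is a complete intersection of
codimension $k$, and hence Cohen--Macaulay. Its Hilbert series is
$(1-z^m)^k/(1-z)^{km^2}$, and $\Z^{m,m}_{m,k}$ has degree $m^k$.
\end{Theorem}

\begin{proof}
The ideal is generated by the coefficients $f_0,\dots,f_{k-1}$ of the
determinant, which are forms of degree $m$. By Theorem \ref{maximal} and
unmixedness, they are a regular sequence and $T$ has only one associated
prime. The first fact gives the Hilbert series and the degree. The second
says that every zero divisor of $T$ is nilpotent, so $T$ embeds in its
local ring at the point $p=\diag(1,\dots,1,0)$. Since
$\det\diag(1,\dots,1,y)=y$ for all $y\in R$, the matrix
$(\partial f_l/\partial x^{(j)}_{m,m})$ at $p$ is the $k\times k$
identity. By the Jacobian criterion the local ring at $p$ is regular,
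hence a domain. So $T$ is a domain.
\end{proof}

\begin{Remark}
In the variable $x=z/(1-z)$ this Hilbert series is
$((1+x)^m-x^m)^k(1+x)^{k(m^2-m)}$. This is the face polynomial through
which the Hilbert polynomial is expressed in \cite[\S3.1]{KS}.
\end{Remark}

\section{Submaximal Minors}

For $r<m$, every one of the sets $C_d$ is needed.

\begin{Theorem}\label{submaximal}
Let $r<m$. Then $\variety$ has exactly $k+1-\lceil k/r\rceil$ irreducible
components, namely the $C_d$ with $\lceil k/r\rceil\le d\le k$. The
codimension of $C_d$ is given by (\ref{codimformula}), where $q$ and $e$
are the quotient and remainder of $rd-k$ on division by $d$.

In particular, for $2\le r<m$ there are at least $\lfloor k/2\rfloor+1$
components, and exactly this many if $r=2$ or $k=2$.
\end{Theorem}

\begin{proof}
The $C_d$ are closed and irreducible, and they cover $\variety$. Since
$\ell=rd-k\le(r-1)d$, Proposition \ref{codim} applies and gives their
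codimensions. It remains to find a point of $C_d$ lying on no other
$C_c$.

Take the matrix $W$ of (\ref{witness}). Only
$\lceil\ell/d\rceil\le r-1$ of its exponents are less than $d$. Hence
$a_r=a_{r+1}=d$, and $a_1+\dots+a_r=rd-\ell=k$. For $c\ne d$, the
inequality (\ref{ineq}) for $\rho_c(W)$ is strict: if $c<d$, the $r$-th
term of (\ref{rho}) is $0>c-a_r$, and if $c>d$, the discarded $(r+1)$-th
term is positive. Thus $\rho_c(W)>rc-k$, and $W\notin C_c$.

The last assertion holds because
$\lceil k/r\rceil\le\lceil k/2\rceil$ for $r\ge2$, with equality if $r=2$
or $k=2$.
\end{proof}

The explicit descriptions in \cite{KS} are special cases. We begin with
$2\times2$ minors.

\begin{Corollary}
Let $r=2<m$ and $L=\lfloor k/2\rfloor$, and let $Y_s$ be the set of
matrices in $\Z^{m,n}_{2,k}$ divisible by $t^s$. For $0\le s\le L$, the
component $C_{k-s}$ is the closure of $Y_s\setminus Y_{s+1}$ and has
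codimension $(m-1)(n-1)(k-2s)+mns$. Moreover, $C_{k-L}=Y_L$.
\end{Corollary}

\begin{proof}
In (\ref{codimformula}) we have $(q,e)=(1,0)$ for $s=0$ and
$(q,e)=(0,k-2s)$ for $s>0$. On $C_{k-s}$ we have
$k-s-a_1\le\rho_{k-s}\le k-2s$, so $C_{k-s}\subset Y_s$. A point of
$Y_s\setminus Y_{s+1}$ has $a_1=s$ and $a_2\ge k-s$, so it lies in
$C_{k-s}$. Thus $Y_s\setminus Y_{s+1}$ is open in $C_{k-s}$, and it is
dense because it contains $\diag(t^s,0,\dots,0)$. Finally, $L+1\ge k-L$,
so $\rho_{k-L}$ vanishes on $Y_{L+1}$, and $Y_L\subset C_{k-L}$.
\end{proof}

Next comes the tangent bundle.

\begin{Corollary}
Let $k=2$ and $2\le r<m$. The component $C_1$ is defined by
$\rank A^{(0)}\le r-2$ and has codimension $(m-r+2)(n-r+2)$. The
component $C_2$ has codimension $2(m-r+1)(n-r+1)$, and is the closure of
the subset of $\Z^{m,n}_{r,2}$ on which any one chosen
$(r-1)\times(r-1)$ minor of $A^{(0)}$ is nonzero.
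\end{Corollary}

\begin{proof}
We have $\rho_1(A)=\rank A^{(0)}$, and $(d,q,e)$ is $(1,r-2,0)$ or
$(2,r-1,0)$. The subset in the last assertion is open, nonempty and
disjoint from $C_1$, so it is a dense subset of $C_2$.
\end{proof}

We also recover the consequence for singularities drawn in
\cite[\S6]{KS}.

\begin{Corollary}
Let $2\le r<m$ and $k\ge2$. Then $\variety$ is not normal. If
$(m,n)\ne(r+1,r+2)$, it is not Cohen--Macaulay.
\end{Corollary}

\begin{proof}
The components $C_k$ and $C_{k-1}$ both contain the origin, so the local
ring there is not a domain. They have $(q,e)=(r-1,0)$ and $(r-2,k-2)$
respectively, so by (\ref{codimformula}) their codimensions differ by
$(m-r)(n-r)-2$. This is nonzero unless $(m,n)=(r+1,r+2)$, whereas a
Cohen--Macaulay local ring is equidimensional.
\end{proof}

\end{document}
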